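\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Cosmic censorship in higher curvature gravity]{On Cosmic Censorship for Large Data in Spherically Symmetric Gauss--Bonnet and Quasi-Topological Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical collapse of a massless scalar field in $4+1$ Einstein--Gauss--Bonnet gravity, in its odd dimensional Lovelock analogues, and in quasi-topological theories with regular black holes of Hayward type. For all smooth, compactly supported, untrapped data, with no smallness or genericity assumption, we prove that future null infinity is complete. The solution either disperses or keeps a final Bondi mass of at least $M_*>0$, a sharp constant of the theory. In the Hayward type theories no first singularity forms, even inside the black hole. In the Lovelock theories none forms below the mass $M_*$, also with a negative cosmological constant, which rules out a naked singularity suggested by numerical work.
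\end{abstract}
\maketitle

\section{Background and Introduction}

Let $g_{ab}dx^adx^b+r^2g_{\mathbb S^n}$ be a spherically symmetric Lorentzian metric in $d+1$ dimensions, $d=n+1\ge3$, and let $\phi$ be a massless scalar field. In Lovelock gravity \cite{Lov} and in quasi-topological gravity \cite{BCH}, the spherically symmetric field equations depend on the theory only through a characteristic function $h$. Write $\Psi=h^{-1}$ and
\[
F(r,m):=1+\sigma r^2-r^2\Psi(s),\qquad s:=\frac{m}{r^d},
\]
where $\sigma\ge0$ accounts for a nonpositive cosmological constant. In suitable units the system is
\begin{subequations}\label{sys}
\begin{align}
f:=\nabla^ar\nabla_ar&=F(r,m),\label{sysa}\\
2\nabla_a\nabla_br&=F_r\,g_{ab}+r^nF_m\mathbf T_{ab},\label{sysb}\\
\nabla^a(r^n\nabla_a\phi)&=0.\label{sysc}
\end{align}
\end{subequations}
Here $\nabla$ is the connection of $g_{ab}$, $\mathbf T_{ab}=\nabla_a\phi\nabla_b\phi-\frac12g_{ab}\nabla^c\phi\nabla_c\phi$, and $F_r,F_m$ are the partial derivatives of $F$. This is the covariant form of \cite[(11)--(13)]{BCHM} with a scalar source. Equation \eqref{sysa} defines the generalized Misner--Sharp mass $m$, cf.\ \cite{MN}. At a \emph{regular centre} we require that the spacetime and $\phi$ be smooth and that $m=0$.

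General relativity is the case $\Psi(s)=s$. We consider instead two families of theories.
\begin{itemize}
\item[(L)] $d=2N$ and $h(\psi)=\alpha_1\psi+\dots+\alpha_N\psi^N$, with $N\ge2$, $\alpha_j\ge0$ and $\alpha_1,\alpha_N>0$.
\item[(R)] $d\ge3$, $\Psi\in C^\infty([0,\infty))$, $\Psi(0)=0$, $\Psi'>0$, and $|\Psi^{(j)}(s)|\le C_j(1+s)^{-j}$ for all $j\ge0$.
\end{itemize}
Family (L) is Lovelock gravity of maximal order in odd spacetime dimension, and $N=2$ is $4+1$ Einstein--Gauss--Bonnet gravity. Family (R) contains $\Psi(s)=s/(1+\alpha s)$, $\alpha>0$, whose vacuum solutions are Hayward's regular black holes \cite{Hay}. Such theories are constructed in \cite{KMT,BCH}, and for $d=3$ in \cite{BC}.

Define the critical mass
\[
M_*:=\sup\Big\{\mu\ge0:\ \sup_{r>0}r^2\Psi(\mu/r^d)<1\Big\}\in(0,\infty).
\]
In case (L), $M_*=\alpha_N$. In case (R), $M_*$ is the mass of the extremal black hole with $\sigma=0$.

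\begin{proposition}\label{structure}
Assume \textup{(L)} or \textup{(R)} and let $\Theta(s):=d\,s\Psi'(s)-2\Psi(s)$, so that $F_r=r(\Theta+2\sigma)$. Then the following statements hold.
\begin{enumerate}
\item For $j\ge0$ and $m\ge0$,
\begin{gather}
|\Psi^{(j)}(s)|\lesssim(1+s)^{\frac2d-j},\qquad|\Theta^{(j)}(s)|\lesssim(1+s)^{-j},\label{symbol}\\
r^2\Psi(s)\lesssim\min(m^{\frac2d},mr^{2-d}),\qquad0\le-F_m\lesssim\min(m^{\frac2d-1},r^{2-d}).\label{Fbounds}
\end{gather}
In case \textup{(L)}, $\Theta\ge0$.
\item In null coordinates $g_{ab}dx^adx^b=-\Omega^2du\,dv$ with $\nu:=\p_ur<0$, put $\lambda:=\p_vr$ and $\kappa:=-\Omega^2/(4\nu)$. Then $\lambda=\kappa f$ and
\begin{equation}\label{null}
\begin{gathered}
\p_u\lambda=\p_v\nu=\kappa\nu F_r,\qquad\p_u\log\kappa=\frac{r\Psi'(s)}{2\nu}\phi_u^2,\\
\p_um=\frac{r^nf}{2\nu}\phi_u^2,\qquad\p_vm=\frac{r^n}{2\kappa}\phi_v^2,\qquad
\phi_{uv}=-\frac n{2r}(\nu\phi_v+\lambda\phi_u).
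\end{gathered}
\end{equation}
\item In Schwarzschild coordinates $g_{ab}dx^adx^b=-G^2f\,dt^2+f^{-1}dr^2$ with $f,G>0$, put $a:=Gf$, $\Pi:=\phi_t/a$, $\Phi:=\phi_r$ and
\[
e:=\tfrac12(\Pi^2+\Phi^2),\qquad\cE:=r^ne,\qquad\cP:=r^n\Pi\Phi,\qquad\cL:=r^n(\Pi^2-\Phi^2).
\]
With a regular centre, \eqref{sys} is equivalent to
\begin{equation}\label{polar}
\Phi_t=(a\Pi)_r,\qquad\Pi_t=r^{-n}(r^na\Phi)_r,\qquad m_r=f\cE,\qquad\p_r\log G=-F_m\cE,
\end{equation}
where $f=F(r,m)$ and $m(t,0)=0$. These equations imply
\begin{gather}
a_r=GF_r,\qquad m_t=fa\cP,\label{ar}\\
\cE_t=(a\cP)_r+a_r\cP,\qquad\cP_t=(a\cE)_r+a_r\cE-\frac n{2r}a\cL.\label{EP}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
In case (R), \eqref{symbol} is immediate. In case (L) we have $1+s\simeq(1+\psi)^N$ for $\psi=\Psi(s)$, and $\frac d{ds}=\frac1{h'}\frac d{d\psi}$ lowers the degree of a rational function of $\psi$ by at least $N$. Moreover
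\[
\Theta=\frac{2(Nh-\psi h')}{h'}=\frac2{h'}\sum_{j<N}(N-j)\alpha_j\psi^j
\]
is nonnegative and has degree at most zero. This gives \eqref{symbol}, and \eqref{Fbounds} follows because $\Psi(0)=0$.

Differentiating \eqref{sysa} and using \eqref{sysb} gives $\nabla_am=r^n\mathbf T_{ab}\nabla^br$. The equations \eqref{null} are null components of this identity and of \eqref{sys}. Its Schwarzschild components are the equations for $m_r$ and $m_t$. The trace of \eqref{sysb} is $a_r=GF_r$, which is equivalent to the equation for $G$. Conversely these three equations give \eqref{sysb}, since a trace-free symmetric tensor in two dimensions that annihilates a non-null vector is zero.

The identities \eqref{EP} follow from the first two equations in \eqref{polar}. It remains to derive the equation for $m_t$ from \eqref{polar}. Using \eqref{EP} and $fa_r=aF_r$, the function $Z=m_t-fa\cP$ satisfies $Z_r=F_m\cE Z$. Since $F_m\cE=-r\Psi'e$ is bounded near the centre and $Z(t,0)=0$, we get $Z=0$.
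\end{proof}

Thus the source in the wave equation for $r$ is $O(r)$, whatever the size of the matter field. In general relativity $\Theta=(d-2)s$ is unbounded. We use this difference to solve two problems, concerning regularity and the final state.

\section*{Problem I}

The first problem is whether singularities form and whether they can be seen from infinity. For $\sigma=0$, we call smooth, radial, compactly supported data $(\phi,\Pi)$ on $\R^d$ \emph{admissible} if the solution of $m_r=F(r,m)\cE$, $m(0)=0$, has $f>0$ everywhere. This says that no sphere is initially trapped or marginally trapped. The total mass is $M:=\lim_{r\to\infty}m$, and we normalize $G\to1$ as $r\to\infty$.

We use Christodoulou's formulation of weak cosmic censorship \cite{Chr99b}. Take an outgoing cone in the vacuum region, and ingoing null geodesics issuing from it with initial tangents parallel along the cone. Future null infinity is \emph{complete} if their affine lengths tend to infinity as the starting point does.

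\begin{theorem}[Weak cosmic censorship for all data]\label{wcc}
Assume \textup{(L)} or \textup{(R)}, with $\sigma=0$. For all admissible data, \eqref{polar} has a unique smooth solution on $[0,\infty)\times\R^d$ with $f>0$. The resulting spacetime has a complete future null infinity.
\end{theorem}

The next result is local, and applies in the trapped region as well. Let $\cD$ be either a null rectangle $[u_0,u_1]\times[v_0,v_1]$ or a triangle $\{u_0\le u\le v\le v_1\}$, and let $p$ be its future corner. Consider a smooth solution of \eqref{sys} on $\cD\setminus\{p\}$ with $\nu<0$ and $m\ge0$. We assume $r>0$, except on the side $u=v$ of the triangle, which is a regular centre. The conditions $\nu<0$, $m\ge0$ hold throughout any development of admissible data, by the monotonicity of $\nu/\Omega^2$ in $u$ and of $m$ in $v$. If the solution does not extend smoothly to $p$, then $p$ is a \emph{first singularity}, cf.\ \cite{Daf,Kom}.

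\begin{theorem}[Absence of first singularities]\label{first}
Let $\sigma\ge0$. Assume \textup{(R)}, or assume \textup{(L)} and $\sup m<M_*$. Then the spacetime and the scalar field extend smoothly to $p$.
\end{theorem}

\begin{corollary}\label{ads}
Assume \textup{(L)}, with $\sigma\ge0$. Consider a smooth solution of \eqref{polar} on $[0,t_*)\times\R^d$, where $t$ is proper time at the centre and $t_*<\infty$. If $\sup m<M_*$, the solution extends smoothly to $[0,t_*]\times\R^d$.
\end{corollary}

Both theorems rest on a bound for $\p\phi$ in $H^k(\R^d)$ with $k>d/2$. The commutators in the energy estimate contain high powers of $\p\phi$, but each pair of factors comes with a factor $(1+m/r^d)^{-1}$. We decompose dyadically in the radius and also in the \emph{enclosed mass}. On each piece these denominators cancel the $L^2$ norms in the Gagliardo--Nirenberg inequality, and the estimate becomes linear (Lemma \ref{annulus}).

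\section*{Problem II}

The second problem is to determine the final state. Let $\sigma=0$. The Bondi mass of an outgoing cone that reaches infinity is the limit of $m$ along it. It is nonincreasing in retarded time, and we denote its limit by $M_f$.

\begin{theorem}[Dispersion or mass gap]\label{gap}
Each solution in Theorem \ref{wcc} satisfies exactly one of the following.
\begin{enumerate}
\item[(i)] $\inf f>0$ and $M_f=0$. Every outgoing radial null ray reaches infinity, and $f,G\to1$ uniformly in $r$ as $t\to\infty$.
\item[(ii)] $\inf f=0$ and $M_f\ge M_*$.
\end{enumerate}
In particular, all admissible data with $M<M_*$ lead to \textup{(i)}. For every $M>M_*$ there are admissible data of mass $M$ that lead to \textup{(ii)}.
\end{theorem}

The main step is the Morawetz estimate $\int_0^\infty\!\int_0^\infty(1+r)^{-3/2}\cE\,dr\,dt<\infty$, which we prove assuming only $\inf f>0$. Since the metric may be far from flat and may depend on time, we use a multiplier that vanishes to high order in the strong field region.

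\medskip

In general relativity, Christodoulou constructed naked singularities for the scalar field from data of finite regularity \cite{Chr94}, and proved weak cosmic censorship for generic data in a rough class \cite{Chr99}. Choptuik \cite{Cho} found arbitrarily small black holes numerically.

For Einstein--Gauss--Bonnet and Lovelock gravity, dust collapse produces naked singularities \cite{Mae,GGK}. Scalar field collapse was studied numerically in \cite{GP,DLTKM,DKFK}. Deppe, Kolly, Frey and Kunstatter \cite{DKFK} asked whether asymptotically anti-de Sitter solutions in $4+1$ dimensions with mass below $M_*$ evolve to a naked singularity, and reported evidence suggesting that one forms at a finite central time. Their system is (L) with $N=2$ and $\sigma>0$, as one sees by expanding the mass function \cite[(2.5)]{DKFK} about the vacuum. Corollary \ref{ads} excludes this scenario. The closest rigorous work that we know is by Suryaatmadja \cite{Sur}, who studies horizon formation for the Gauss--Bonnet system and continues the spherical solution as long as certain characteristic conditions hold. We assume no such conditions along the evolution.

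For quasi-topological gravity, Bueno, Cano, Hennigar and Murcia \cite{BCHM} solved the collapse of a thin shell, and listed other forms of matter and critical scaling as open problems. We know of no earlier large data regularity theorem for a propagating field in these theories. Theorem \ref{gap} shows in particular that the final mass cannot scale to zero at the threshold of collapse.

The bound on $F_r$ makes \eqref{sys} resemble $2+1$ dimensional gravity. There, the wave equation for $r$ is used in the regularity theory of equivariant Einstein-wave maps \cite{AGS}, and Dodson and Gudapati \cite{DG} use it to control the metric terms in a Morawetz estimate, as we do with \eqref{ar}. Cicortas \cite{Cic} proved regularity below the mass gap, and generic cosmic censorship, for the $2+1$ scalar field with negative cosmological constant. We also use Morawetz multipliers \cite{Mor} and the $r^p$ method of Dafermos and Rodnianski \cite{DR}.

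Our results concern the spherically symmetric equations only, and do not address hyperbolicity outside symmetry. In case (L) with $M\ge M_*$ they do not exclude singularities beyond the region $t<\infty$. In case (R) they do not address a possible Cauchy horizon at infinite advanced time.

\subsection*{Notation}
Subscripts $t,r,u,v$ denote derivatives. We identify functions of $r$ with radial functions of $x\in\R^d$, and $B_L=\{|x|\le L\}$. From now on $\nabla$ is the Euclidean gradient. For the product, composition and Gagliardo--Nirenberg estimates in Sobolev spaces, and for linear symmetric hyperbolic systems, see \cite[Chapters 13 and 16]{Tay}.

\section{Regularity for Problem I}

\subsection{Local Theory}
In order to localize later, we allow in Sections 2.1 and 2.2 the function
\begin{equation}\label{cutoff}
F(r,m)=1+\zeta(r)r^2\big(\sigma-\Psi(s)\big).
\end{equation}
Here either $\zeta\equiv1$ and $\sigma=0$, or $\zeta$ is a smooth, compactly supported cutoff with $0\le\zeta\le1$ that equals $1$ near the origin. In both cases $F$ is bounded above, $F(r,0)\ge1$, the bound on $F_m$ in \eqref{Fbounds} holds, and \eqref{polar} implies \eqref{ar} and \eqref{EP}. Write
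\[
F_r=r\hat\Theta,\quad r^nF_m=-r\Gamma,\qquad\hat\Theta=\zeta(\Theta+2\sigma)+r\zeta'(\sigma-\Psi),\quad\Gamma=\zeta\Psi'.
\]
On every set where $r$ and $m$ are bounded, \eqref{symbol} gives
\begin{equation}\label{symbol2}
|\p_x^\beta\p_s^j\hat\Theta|\lesssim(1+s)^{-j},\qquad|\p_x^\beta\p_s^j\Gamma|\lesssim(1+s)^{\frac2d-1-j}.
\end{equation}
Also $\p_r\log G=|F_m|m_r/f$. Hence on a slice with $f\ge c>0$ and $m\le M$,
\begin{equation}\label{lapse}
0\le\log\frac{G(t,r)}{G(t,0)}\lesssim\frac1c\int_0^Mm^{\frac2d-1}dm\lesssim\frac{M^{2/d}}c.
\end{equation}

Let $U=(\Pi,\nabla\phi)$ and $b=G\hat\Theta$. Then $e=\frac12|U|^2$, and the evolution equations take the form
\begin{equation}\label{symhyp}
U_t=\sum_j\mathsf A^j\p_j(aU),\qquad\nabla a=xb.
\end{equation}
The matrices $\mathsf A^j$ are constant and symmetric, and $\sum_j\xi_j\mathsf A^j$ has norm $|\xi|$. The last two equations of \eqref{polar} determine $a$ from $U$.

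\begin{lemma}\label{metric}
Let $k>d/2$ be an integer. Let $U\in H^k(B_L)$ be radial with $f>0$ on $B_L$, and normalize $G(L)=1$. Then
\begin{equation}\label{tame}
\|(s,f,G,b)\|_{H^k(B_L)}\le C(1+\|U\|_{L^\infty})^C(1+\|U\|_{H^k(B_L)}),
\end{equation}
with $C$ depending on $k$, $L$ and a bound for $m$. The map $U\mapsto a\in H^{k+1}(B_L)$ is Lipschitz on bounded sets of such $U$. The same is true of this map with the normalization $G(0)=1$.
\end{lemma}

\begin{proof}
The equation for $m$ is uniquely solvable with $m\ge0$, because $\p_m(F\cE)=-r\Gamma e$ is bounded and $F(r,0)>0$. We have $0<f\le C$, $0<G\le1$ and $0\le s\lesssim\|U\|_{L^\infty}^2$. Moreover
\begin{equation}\label{three}
s(x)=\int_0^1\tau^n(fe)(\tau x)\,d\tau,\qquad\nabla f=x(\hat\Theta-\Gamma fe),\qquad\nabla G=x\Gamma eG.
\end{equation}
The averaging operator in the first formula is bounded on each $H^l(B_L)$, since $\int_0^1\tau^{n-d/2}d\tau<\infty$. Suppose that the $H^l$ norms of $s,f,G$ are bounded by the right side of \eqref{tame} for some $l<k$. By the product and composition estimates, the last two formulas give the same bound for $f,G$ in $H^{l+1}$. The first then gives it for $s$. This proves \eqref{tame}.

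For two fields $U,\tilde U$ we have
\[
(m-\tilde m)_r=\big(F(r,m)-F(r,\tilde m)\big)\tilde\cE+f(\cE-\tilde\cE).
\]
Since $F_m\le0$, this yields $\|s-\tilde s\|_{L^\infty}\lesssim\|e-\tilde e\|_{L^\infty}$. Thus $s,f,G$ depend on $U$ in a Lipschitz way in $L^\infty$, with either normalization. The same induction, applied to the differences in \eqref{three}, gives Lipschitz dependence in $H^k$. Finally $\nabla a=xb$.
\end{proof}

The last paragraph also shows that $f>0$ persists under small $L^\infty$ perturbations of $U$ with support in a fixed ball. Commuting \eqref{symhyp} with derivatives gives, for compactly supported solutions,
\begin{equation}\label{energy}
\frac d{dt}\|U\|_{H^k}\lesssim\|\cC_k\|_{L^2},\qquad\cC_k:=\sum_{j+l\le k}|\nabla^j(xb)|\,|\nabla^lU|.
\end{equation}

\begin{lemma}\label{local}
Admissible data have a unique smooth solution with $f>0$ on a maximal interval $[0,T)$. Its support grows at bounded speed, and $0\le m\le M$. If $T<\infty$, then $\inf f=0$ or $\sup|U|=\infty$ on $[0,T)\times\R^d$.
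\end{lemma}

\begin{proof}
Fix $k>d/2$. Define $U^{(i+1)}$ by solving the linear system \eqref{symhyp} with the coefficient $a$ computed from $U^{(i)}$. The speed of propagation is at most $\sup F$. On a short time interval, \eqref{energy} and Lemma \ref{metric} bound the iterates in $H^{k+1}$, and hence their time derivatives in $H^k$. So they stay close to $U(0)$ and keep $f>0$. By the Lipschitz bound in Lemma \ref{metric} they contract in $H^k$, and the same estimate gives uniqueness. The time of existence depends only on $\|U(0)\|_{H^{k+1}}$, the support and $\inf f(0,\cdot)$.

For every $l>d/2$,
\[
\|\cC_l\|_{L^2}\lesssim\|b\|_{L^\infty}\|U\|_{H^l}+\|b\|_{H^l}\|U\|_{L^\infty},
\]
with the norms of $b$ taken on a ball containing the support. By \eqref{tame} and Gronwall's inequality, all Sobolev norms remain finite while $U$ is bounded. Regularity in time follows by differentiating the equations in $t$. This also proves the continuation criterion. Finally $m_r\ge0$, and $m_t=0$ outside the support.
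\end{proof}

\subsection{The Commutator Estimate}

\begin{lemma}\label{annulus}
Let $U$ be smooth, radial and supported in $B_L$, with $f\ge c>0$ and $m\le M$. For $k\ge1$, $i\ge0$ and $\ell=2^{-i}L$,
\begin{equation}\label{key}
\|\cC_k\|_{L^2(\ell/2\le|x|\le\ell)}\lesssim(1+i)^{1/2}\sum_{l=0}^k\ell^{\,1-k+l}\|\nabla^lU\|_{L^2(B_\ell)}.
\end{equation}
The constant depends on $U$ only through $L,c,M$.
\end{lemma}

\begin{proof}
Put $y=r/\ell\in[\frac14,1]$ and $w(y)=(\Pi,\Phi)(\ell y)$. In this variable,
\begin{equation}\label{odes}
\p_ys=\frac{fe-d\,s}y,\qquad\p_yf=y\ell^2(\hat\Theta-\Gamma fe),\qquad\p_yG=y\ell^2\Gamma eG.
\end{equation}
The variables $f,G$ range over a bounded set, and $0\le s\le4^dM\ell^{-d}$. Let $S$ denote any function of $(y,s,f,G)$ which satisfies
\[
|\p_s^j\p_{y,f,G}^\beta S|\le C_{j\beta}(1+s)^{-j}
\]
on this range, uniformly in $\ell$. By \eqref{symbol2}, $b$ is such a function. So is $\ell^2(1+s)\Gamma$, because $\ell^2(1+s)^{2/d}\lesssim1$.

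Set $e_j=(1+s)^{-1}\p_y^je$. By \eqref{odes} and the chain rule,
\[
\frac d{dy}S=S+Se_0,\qquad\frac d{dy}e_j=e_{j+1}+Se_j+Se_0e_j.
\]
By induction, the $j$th derivative of $b$ in $y$ is a finite sum of terms $Se_{j_1}\cdots e_{j_q}$ with $q\ge0$ and $q+j_1+\dots+j_q\le j$. Since $e=\frac12|w|^2$, the function $\cC_k$ is bounded on the annulus by a finite sum of terms
\begin{equation}\label{terms}
C\ell^{1-k}(1+s)^{-q}\prod_{\alpha=0}^{2q}|\p_y^{l_\alpha}w|,\qquad q+\sum_\alpha l_\alpha\le k.
\end{equation}

Now let $\mu(y)=1+\ell^{-d}m(\ell y)$. Then
\[
\mu\simeq1+s,\qquad1\le\mu\le1+M\ell^{-d},\qquad\mu'=y^nfe\gtrsim|w|^2.
\]
Divide $[\frac12,1]$ into $O(1+i)$ intervals $J$, on each of which $\mu$ varies by at most a factor $2$. Let $J'=[\frac14,\sup J]$. Its length lies between $\frac14$ and $\frac34$, and
\begin{equation}\label{cancel}
\|w\|_{L^2(J')}^2\lesssim\mu(\sup J)\lesssim\inf_J(1+s).
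\end{equation}

On $J'$ we use the one dimensional Gagliardo--Nirenberg inequalities
\[
\|\p_y^lw\|_{L^2}\lesssim\|w\|_{L^2}^{1-\frac lk}\|w\|_{H^k}^{\frac lk}\quad(l\le k),\qquad
\|\p_y^lw\|_{L^\infty}\lesssim\|w\|_{L^2}^{1-\frac{l+1/2}k}\|w\|_{H^k}^{\frac{l+1/2}k}\quad(l<k).
\]
Place one factor of \eqref{terms} in $L^2$ and the other $2q$ in $L^\infty$. If $q\ge1$, then all $l_\alpha<k$. The total exponent of $\|w\|_{H^k}$ is $(q+\sum l_\alpha)/k\le1$, so
\[
\Big\|\prod_\alpha|\p_y^{l_\alpha}w|\Big\|_{L^2(J')}\lesssim\|w\|_{L^2(J')}^{2q}\|w\|_{H^k(J')}.
\]
By \eqref{cancel}, the $L^2(J)$ norm of \eqref{terms} is at most $C\ell^{1-k}\|w\|_{H^k(1/4,1)}$. Sum the squares over $J$, and return to the variable $x$ using $\ell^{d/2}\|\p_y^lw\|_{L^2(1/4,1)}\lesssim\ell^l\|\nabla^lU\|_{L^2(B_\ell)}$.
\end{proof}

\begin{proposition}\label{continue}
In Lemma \ref{local}, $T<\infty$ implies $\inf f=0$.
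\end{proposition}

\begin{proof}
Suppose that $T<\infty$ and $f\ge c>0$. The support of $U$ stays in a ball $B_L$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{sob}
\|V\|_{L^2(B_\ell)}\lesssim\ell^\gamma\|V\|_{H^\gamma(\R^d)},\qquad0\le\gamma<d/2.
\end{equation}
Taking $\gamma=\max(0,k-l-\frac34)$, we obtain
\begin{equation}\label{good}
\ell^{1-k+l}\|\nabla^lU\|_{L^2(B_\ell)}\lesssim\ell^{1/4}\|U\|_{H^k}\qquad\text{if }0\le k-l\le\tfrac{d+1}2.
\end{equation}
For $k\le\frac{d+1}2$ we can therefore sum \eqref{key} over $i$ to get $\|\cC_k\|_{L^2}\lesssim\|U\|_{H^k}$. By \eqref{energy}, $\|U\|_{H^k}$ is bounded on $[0,T)$. If $d$ is odd, $k=\frac{d+1}2$ gives a bound for $\|U\|_{L^\infty}$, contradicting Lemma \ref{local}.

If $d$ is even, we have bounded $\|U\|_{H^{d/2}}$. Let $k=\frac d2+1$ and $\cH=1+\|U\|_{H^k}$. The only term of \eqref{key} not covered by \eqref{good} is $l=0$. For it, \eqref{sob} gives $\ell^{-d/2}\|U\|_{L^2(B_\ell)}\lesssim_\eta\ell^{-\eta}$ for every small $\eta>0$. Hence, for $\ell_0=2^{-i_0}L$,
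\[
\|\cC_k\|_{L^2(|x|\ge\ell_0)}\lesssim_\eta\cH+\ell_0^{-2\eta}.
\]

On $B_{\ell_0}$ we use
\[
\cC_k\lesssim|x|\sum_{j+l\le k}|\nabla^jb||\nabla^lU|+\sum_{j+l\le k-1}|\nabla^jb||\nabla^lU|.
\]
Since $k>d/2$, the products in the first sum are bounded in $L^2$, and those in the second in $H^1$, by $C\|b\|_{H^k(B_L)}\|U\|_{H^k}$. Hardy's inequality gives $\|V\|_{L^2(B_{\ell_0})}\lesssim\ell_0\|V\|_{H^1}$. With \eqref{tame}, it follows that
\[
\|\cC_k\|_{L^2(B_{\ell_0})}\lesssim\ell_0\cH^K
\]
for a fixed $K\ge1$. Choose $\eta=1/(2K)$ and, at each time, $\ell_0\simeq\cH^{-K}$. Then \eqref{energy} becomes $\cH'\lesssim\cH$. So $U$ is bounded, which is again a contradiction.
\end{proof}

\subsection{Global Existence and Null Infinity}

\begin{proof}[Proof of Theorem \ref{wcc}]
Here $\zeta\equiv1$ and $\sigma=0$, so $f,G\le1$. Suppose that $T<\infty$, and let $B_L$ contain the support on $[0,T)$. By \eqref{ar} and \eqref{symbol}, $|a_r|\lesssim r$. Since $|\cP|\le\cE$, the first identity in \eqref{EP} and Gronwall's inequality give
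\begin{equation}\label{L2}
\sup_{t<T}\int_0^\infty\cE\,dr<\infty.
\end{equation}
By Proposition \ref{continue}, it suffices to bound $f$ from below.

In case (L), $a_r\ge0$, so $f\ge a\ge a(t,0)=G(t,0)$. By \eqref{Fbounds} there is $m_1>0$ such that $f\ge\frac12$, and hence $\cE\le2m_r$, wherever $m\le m_1$. Therefore
\[
-\log G(t,0)=\int_0^\infty|F_m|\cE\,dr\lesssim\int_0^{m_1}m^{\frac2d-1}dm+m_1^{\frac2d-1}\int_0^\infty\cE\,dr,
\]
which is bounded by \eqref{L2}.

In case (R), fix $r_0>0$ with
\begin{equation}\label{r0}
8r_0^2\sup\Psi\le1.
\end{equation}
Then $f\ge\frac12$ for $r\le2r_0$. For $r\ge r_0$, integrate the second identity in \eqref{EP} over $[0,t]\times[r,\infty)$. Since $|\cL|\le2\cE$, \eqref{L2} shows that $\int_0^T(a\cE)(t,r)\,dt$ is bounded uniformly in $r\ge r_0$. By \eqref{ar} and \eqref{Fbounds},
\[
|\p_t\log f|=|F_m|\,a|\cP|\lesssim r_0^{2-d}a\cE.
\]
Thus $f$ is bounded below in this case too, and $T=\infty$.

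Choose $R_0\ge1$ beyond the initial support, with $F(r,M)\ge\frac12$ for $r\ge R_0$. In the region $r\ge R_0$ we have $f\ge\frac12$ and $|F_m|\lesssim1$, so $a\simeq1$ uniformly in $t$. Hence outgoing rays in this region reach infinity, and ingoing rays reach $r=R_0$ at a finite time. The outgoing cone from $(0,R_0)$ lies in the static vacuum region, and $\p_t-f\p_r$ is parallel along it. The ingoing geodesics with this initial tangent start with $|\dot r|\le1$.

Since $\Omega^{-2}\p_u$ is geodesic, $\kappa\dot r$ is constant along each of them. By \eqref{null}, $m$ is monotone along them and $\p_u\log\kappa=-F_m\p_um/f$. So $\log\kappa$ varies by at most $CM$ in $r\ge R_0$. The geodesic starting at radius $R$ therefore has affine length at least $c(R-R_0)$, with $c>0$ independent of $R$.
\end{proof}

\subsection{First Singularities}

\begin{lemma}\label{localize}
Let $\sigma\ge0$. Consider a smooth solution of \eqref{polar}, without cutoff and with $G(t,0)=1$, on $\{0\le t<t_*,\ r\le\rho(t)\}$. Here $t_*<\infty$, $\rho>0$ and $\rho'=-a(t,\rho)$. Assume \textup{(L)} and $m(0,\rho(0))<M_*$, or \textup{(R)} and $\rho(0)<r_0$, with $r_0$ as in \eqref{r0}. Then the solution is the restriction of one that is smooth on $[0,\infty)\times B_{\rho(0)}$.
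\end{lemma}

\begin{proof}
Take a cutoff $\zeta$ equal to $1$ near $B_{\rho(0)}$, and supported in $B_{2r_0}$ in case (R). Extend $U(0)$ to smooth, radial, compactly supported data. In case (L) we cut off in a layer so thin that the total mass $\tilde M$ is less than $M_*$. In both cases the function \eqref{cutoff} has a positive lower bound for $0\le m\le\tilde M$. By Proposition \ref{continue}, the cutoff system has a global smooth solution $\tilde U$. By \eqref{lapse}, its central proper time is unbounded. We use that time as the coordinate $t$, so that $\tilde G(t,0)=1$.

On $r\le\rho(t)$, the difference $V=U-\tilde U$ satisfies
\[
V_t=\sum_j\mathsf A^j\p_j\big(aV+(a-\tilde a)\tilde U\big),\qquad V(0)=0.
\]
Fix $k>d/2$ and estimate the $H^k(B_{\rho(t)})$ energy. The boundary terms are nonpositive because $\rho'=-a$. Lemma \ref{metric} gives $\|a-\tilde a\|_{H^{k+1}(B_{\rho(t)})}\lesssim\|V\|_{H^k(B_{\rho(t)})}$, locally uniformly in $t<t_*$. Gronwall's inequality gives $V=0$.
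\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
In case (R) take $r_0$ from \eqref{r0}, and in case (L) take $r_0=1$. Then $f\ge c>0$, and so $\lambda>0$, wherever $r\le r_0$. Since $r$ and $\kappa$ are nonincreasing in $u$, they are bounded above by their values on $u=u_0$. Thus $\kappa F_r$ is bounded. Integrating $\p_u\lambda=\kappa F_r\p_ur$ shows that $|\lambda|\le C$.

\emph{The rectangle.} As $\lambda>0$ for $r\le r_0$, we have $r\ge\min(r_0,\min_{v=v_0}r)>0$. The equation $\p_v\log|\nu|=\kappa F_r$ gives $|\nu|\simeq1$. The wave equation in \eqref{null} is now a linear system for $(\phi_u,\phi_v)$ with bounded coefficients, so these derivatives are bounded. The equations for $\p_u\log\kappa$ and $\p_um$ then bound $\log\kappa$, $f=\lambda/\kappa$ and $m$.

Thus $(r,\nu,\kappa,m,\phi_u,\phi_v)$ solves a closed semilinear system of transport equations and stays in a compact set on which the right sides are smooth. Its derivatives of each order solve linear transport systems whose coefficients and sources are bounded by the previous orders. By Gronwall's inequality and induction they are all bounded, and the solution extends to $p$.

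\emph{The triangle.} Here $r\le C(v-u)$. After increasing $u_0$ we may assume that $r<r_0$ throughout. The Schwarzschild slices are the integral curves of the spacetime gradient of $r$. Going outwards along them, $u$ decreases, $v$ increases, and $dr=2\lambda\,dv$.

On the slice issuing from the centre at $v=v'$ we have $r\le C(v_1-v')$. If $v'$ is close to $v_1$, this slice cannot reach $u=u_0$, so it ends on $v=v_1$. The slice through any point to its future, followed inwards, stays away from $p$ and reaches the centre. Label the slices by central proper time. Since $dt=2\kappa\,dv$ at the centre, $p$ is reached at a finite time $t_*$. The part of $\cD\setminus\{p\}$ above the first slice is then a region as in Lemma \ref{localize}. The lemma identifies $p$ with the regular central point $(t_*,0)$ of a smooth solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ads}]
We have $f\ge c>0$, so $G$ is bounded by \eqref{lapse}. Given $R$, it follows that $a\le C_R$ for $r\le R+1$. Choose $t_1<t_*$ with $C_R(t_*-t_1)<1$. The ingoing ray from $(t_1,R+1)$ stays in $r>R$ until time $t_*$. Apply Lemma \ref{localize} to the region inside it.
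\end{proof}

\section{Dispersion for Problem II}

In this section $\sigma=0$, and the solution is the one given by Theorem \ref{wcc}.

\subsection{Morawetz Estimates}
Assume in this subsection that $\inf f>0$. By \eqref{lapse}, \eqref{ar} and $|\Theta(s)|\lesssim\min(1,s)$, we have uniformly in $t$
\begin{equation}\label{uniform}
c\le a\le1,\qquad\int_0^\infty\cE\,dr\lesssim1,\qquad|a_r|\lesssim(1+r)^{-2}.
\end{equation}
Define
\[
I(t,r):=\int_0^r\rho^n\Pi(t,\rho)\,d\rho,\qquad z:=r^{-n/2}I,\qquad\cE^\sharp:=\cE+\frac{z^2}{r^2},\qquad\omega(r):=(1+r)^{-3/2}.
\]
Then $I_t=r^na\Phi$. Also $z=O(r^{n/2+1})$ at the centre and $z=O(r^{-n/2})$ at infinity. Hardy's inequality gives $\int\cE^\sharp dr\lesssim1$.

\begin{lemma}[Morawetz estimate]\label{morawetz}
$\displaystyle\int_0^\infty\!\!\int_0^\infty\omega\,\cE^\sharp\,dr\,dt<\infty$.
\end{lemma}

\begin{proof}
We have $(I\Phi)_t=-a\cL+(aI\Pi)_r$. Together with \eqref{EP}, this gives for multipliers $X(r)$ and $\xi(r)$
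\begin{equation}\label{identity}
-\frac d{dt}\int(X\cP-\xi I\Phi)\,dr=\int\Big\{aX'\cE+\Big(\frac{nX}{2r}-\xi\Big)a\cL-a\xi'\Pi I-a_rX\cE\Big\}dr.
\end{equation}
The integral on the left is bounded by $C\sup(|X|+r|\xi|)$. Below, time integrals are over $[0,T]$, and constants do not depend on $T$ or on the parameter $R\ge1$ until it is fixed.

\emph{Step 1: positive multipliers.} For $j\in\{0,n\}$ define $X=X_{j,R}$ by
\[
X(0)=0,\qquad X'=R^{1/2}r^j(R+r)^{-j-3/2}.
\]
Then $X\lesssim1$, $rX'\le(j+1)X$, $r|X''|\lesssim X'$ and $(\log X')''\ge-j/r^2$. Take $\xi=\frac{nX}{2r}-\frac{X'}2$. The first three terms on the right of \eqref{identity} add up to $a(X'r^n\Pi^2-\xi'\Pi I)$. Substituting $r^{n/2}\Pi=z_r+\frac n{2r}z$ and comparing the coefficients of $z_r^2$, $zz_r$ and $z^2$, we find
\[
X'r^n\Pi^2-\xi'\Pi I=\big(\p_r(\sqrt{X'}z)\big)^2+Vz^2+(\beta z^2)_r,
\]
where
\[
V=\frac{n(n+2)X}{4r^3}+\frac{X'}4(\log X')'',\qquad\beta=\frac{nX}{4r^2}+\frac{nX'}{4r}-\frac{X''}4.
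\]
Here $|\beta|\lesssim X/r^2$ and
\[
V\ge\frac{X'}{4r^2}\Big(\frac{n(n+2)}{j+1}-j\Big)\ge\frac n{4(n+1)}\frac{X'}{r^2}.
\]
So the first two terms control $X'(r^n\Pi^2+z^2/r^2)$. The third contributes $-\int a_r\beta z^2dr$.

To recover $\Phi$, use \eqref{identity} with the pair $(0,X')$ in place of $(X,\xi)$. It gives
\[
\iint X'r^n\Phi^2\lesssim1+\iint X'(r^n\Pi^2+z^2/r^2).
\]
Combining these estimates with \eqref{uniform}, we obtain
\begin{equation}\label{N}
\cN_{j,R}:=\iint X_{j,R}'\,\cE^\sharp\lesssim1+\iint(1+r)^{-2}X_{j,R}\,\cE^\sharp.
\end{equation}

\emph{Step 2: the strong field region.} Let $\chi\ge0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Use \eqref{identity} with $\xi=0$ and
\[
X=r^n\exp\Big(K\int_0^r\omega\Big)\chi(r/R),\qquad K=1+\sup\frac{|a_r|}{a\omega}.
\]
The exponential is bounded. Since $|\cL|\le2\cE$, the integrand on the right of \eqref{identity} is at least $a\cE(\omega X-CR^{n-1}\mathbf 1_{[R,2R]})$. As $X\lesssim R^n$, and $X_{n,R}'\simeq R^{-1}$ on $[R,2R]$, we get
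\[
\iint_{r\le R}\omega r^n\cE\lesssim R^n(1+\cN_{n,R}).
\]
Because $\omega$ is decreasing, Hardy's inequality gives
\[
\int_0^R\omega\frac{I^2}{r^2}\,dr\le4\int_0^R\omega I_r^2\,dr\le8\int_0^R\omega r^n\cE\,dr.
\]
Therefore
\begin{equation}\label{inner}
\iint_{r\le R}\omega r^n\cE^\sharp\lesssim R^n(1+\cN_{n,R}).
\end{equation}

\emph{Step 3: absorption.} For $j=n$, the weight on the right of \eqref{N} satisfies
\[
(1+r)^{-2}X_{n,R}\lesssim
\begin{cases}
R^{-n-1/2}\,\omega r^n,&r\le R,\\
R^{-1}X_{n,R}',&r\ge R.
\end{cases}
\]
By \eqref{N} and \eqref{inner}, $\cN_{n,R}\lesssim1+R^{-1/2}\cN_{n,R}$. Fixing $R$ large, we bound $\cN_{n,R}$ independently of $T$.

Finally apply \eqref{N} to $X_{0,1}$, for which $X_{0,1}'=\omega$. On $r\le\eta$ the weight on the right is at most $\eta\omega$, and this part is absorbed when $\eta$ is small. On $r\ge\eta$ it is at most $C_\eta X_{n,R}'$. Thus $\cN_{0,1}$ is bounded, and we let $T\to\infty$.
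\end{proof}

By \eqref{uniform}, every outgoing ray reaches infinity. The next lemma shows that it gains little mass at large radii.

\begin{lemma}\label{tail}
Along any outgoing ray issuing from the centre, $m$ increases by at most $CR^{-1/2}$ in the region $r\ge R\ge1$. The constant is independent of the ray.
\end{lemma}

\begin{proof}
Let $W=r^{n/2}(\Pi+\Phi)$, $Y=W-\frac n{2r}z$ and $\gamma=n(n+2)/4$. From \eqref{polar},
\[
z_t+az_r=aY,\qquad Y_t-(aY)_r=-\frac{\gamma a}{r^2}z+\frac{na_r}{2r}z.
\]
Multiply the second equation by $2\theta Y$, with $\theta=r(1+r)^{-1/2}$, and use the first. This gives
\begin{multline*}
\p_t\Big[\theta\Big(Y^2+\frac{\gamma z^2}{r^2}\Big)\Big]-\p_r\Big[a\theta\Big(Y^2-\frac{\gamma z^2}{r^2}\Big)\Big]+a\theta'Y^2-a\gamma\Big(\frac\theta{r^2}\Big)'z^2\\
=a_r\theta\Big(Y^2+\frac{\gamma z^2}{r^2}+\frac{nYz}r\Big).
\end{multline*}
The last two terms on the left are nonnegative. The right side is $O(\omega\cE^\sharp)$, which is integrable by Lemma \ref{morawetz}.

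Integrate over the part of $\{0\le t\le T\}$ to the past of the ray, and let $T\to\infty$. The term at $t=0$ is finite, and there is no flux at $r=0$ or $r=\infty$. We obtain $\int_{\rm ray}\theta Y^2dr\lesssim1$.

Along the ray $dz/dr=Y$, and $|z|\lesssim1$ at $r=1$ by \eqref{uniform}. Hardy's inequality along the ray gives
\[
\int_1^\infty r^{-3/2}z^2dr\lesssim1+\int_1^\infty r^{1/2}Y^2dr\lesssim1.
\]
Hence $\int_1^\infty r^{1/2}W^2dr\lesssim1$. The claim follows, since $dm/dr=f(\cE+\cP)=\frac12fW^2$ along the ray.
\end{proof}

\subsection{The Dichotomy}
Let $R_0$ be as in the proof of Theorem \ref{wcc}, and let $M_B(t)$ be the limit of $m$ along the outgoing ray from $(t,R_0)$. Since $f>0$, the mass is nondecreasing along outgoing rays and nonincreasing along ingoing rays. Thus $M_B$ is nonincreasing, its limit is $M_f$, and $m(t,r)\le M_B(t)$ for $r\le R_0$.

Suppose that $M_f<M_*$, and choose $t_1$ with $M_B(t_1)<M_*$. For $t\ge t_1$ and $r\le R_0$ we have $f\ge\inf_rF(r,M_B(t_1))>0$. Also $f\ge\frac12$ for $r\ge R_0$, and the remaining region is compact. Hence $\inf f>0$.

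Conversely, suppose that $\inf f>0$ and fix $R\ge R_0$. For large $t$, the point $(t,R)$ lies on an outgoing ray from the centre. Lemma \ref{tail} gives
\[
M_f\le m(t,R)+CR^{-1/2}.
\]
By Lemma \ref{morawetz}, $\int_0^\infty m(t,R)\,dt<\infty$. So $M_f\le CR^{-1/2}$ for every $R$, that is, $M_f=0$. Monotonicity along outgoing rays now gives $m(t,R)\to0$ for each $R$. By \eqref{Fbounds} and the computation in \eqref{lapse},
\[
\sup_r\big(1-f+|\log G|\big)\lesssim m(t,R)^{2/d}+MR^{2-d}.
\]
Thus $f,G\to1$ uniformly. This proves the dichotomy in Theorem \ref{gap}. Since $M_f\le M$, it also proves the assertion for $M<M_*$.

\subsection{Sharpness of the Mass Gap}
We use a thin ingoing pulse, in the spirit of \cite{Chr91}. Let $M>\mu>M_*$. There is $r_1>0$ with $F(r_1,\mu)\le0$. Indeed, in case (L), $F(r,\mu)\to1-(\mu/\alpha_N)^{1/N}<0$ as $r\to0$. In case (R), $\inf_rF(r,\mu)\le0$, while $F(r,\mu)\to1$ at both ends.

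Choose $R_1>r_1$ with $F(r,M)\ge\frac12$ for $r\ge R_1$. For $0<\delta<r_1/2$, take $\Pi=\Phi$ supported in $(R_1,R_1+\delta)$, with the amplitude chosen so that the total mass is $M$. These data are admissible.

Suppose that they lead to (i), so that all ingoing rays reach the centre. Label these rays by their initial radius $v\in[R_1,R_1+\delta]$. At $t=0$ we then have $\lambda=\frac12$ and $\kappa\le1$. By \eqref{null}, $0<\lambda\le\kappa\le1$ along all of them. For $P=r^{n/2}\phi_u/\nu$ and $Q=r^{n/2}\phi_v$, \eqref{null} gives
\begin{equation}\label{pulse}
\frac1\nu\p_uQ=-\frac{n\lambda}{2r}P,\qquad\p_vP=-\kappa F_rP-\frac n{2r}Q,\qquad\frac1\nu\p_um=\frac12fP^2.
\end{equation}
We have $P=0$ at $t=0$, and also on $v=R_1$ by finite speed of propagation. The initial value $Q_0$ of $Q$ satisfies $\int Q_0^2\,dv\le2M$, so $\int|Q_0|\,dv\lesssim\delta^{1/2}$.

Consider the compact region
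\[
R_1\le v\le R_1+\delta,\qquad r_1-\delta+(v-R_1)\le r\le v.
\]
Since $\lambda\le1$, null rays followed to the past stay in it until they meet $t=0$ or $v=R_1$. Let $\bar P$ be the maximum of $|P|$ there. The first equation in \eqref{pulse} gives $|Q|\le|Q_0(v)|+C\bar P$. The second then gives $\bar P\le C\delta^{1/2}+C\delta\bar P$, with $C$ independent of $\delta$.

For small $\delta$ it follows that $\bar P^2\lesssim\delta$. By the third equation, $m\ge M-C\delta>\mu$ at the point $v=R_1+\delta$, $r=r_1$. There $f\le F(r_1,\mu)\le0$, a contradiction. Hence these data lead to (ii), and the proof of Theorem \ref{gap} is complete. \qed

\end{document}
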